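# The Oberwolfach problem with one cycle of length at least 5405

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a solution to the Oberwolfach problem for every 2-regular graph that has a cycle of length at least 5405. There is no condition on the order of the graph, or on the number, lengths or parities of the other cycles. The best previous explicit bound for general 2-factors, due to Traetta, grows with the other cycle lengths and is exponential in the number of odd cycles.

## 1. Introduction

Let $K_n^*$ be $K_n$ if $n$ is odd, and $K_n$ minus a perfect matching if $n$ is even. For a 2-regular graph $F$ of order $n$, the Oberwolfach problem $OP(F)$ asks for a decomposition of $K_n^*$ into copies of $F$. We write $[\ell_1,\dots,\ell_u]$ for the 2-regular graph with these cycle lengths, and $OP(\ell_1,\dots,\ell_u)$ for the corresponding problem.

### Previous results

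Apart from the unsolvable cases $[3,3]$, $[4,5]$, $[3,3,5]$ and $[3,3,3,3]$, solutions have been constructed:

- when all cycles have the same length [2, 10];
- when all cycles have even length [4];
- when there are two cycles [15];
- for all $F$ when $n\le100$ (Meszka [13], completing earlier computations);
- for all $F$ when $n$ lies in certain sparse infinite sets [1, 5].

Glock, Joos, Kim, Kühn and Osthus [8] solved the problem for all sufficiently large $n$. Keevash and Staden [12] did the same for arbitrary lists of 2-factors. These proofs are probabilistic and give no numerical threshold.

Explicit results for 2-factors with one long cycle were obtained by Hilton and Johnson [9] and by Burgess, Danziger and Traetta [6], with restrictions on the other cycles. Traetta [16] removed these restrictions. He solved $OP(y,\ell_1,\dots,\ell_u)$ whenever
$$y\ \ge\ 3b+48\,|L_0|\,(\max L_0+3)+28\cdot7^{|L_1|-1}(2\max L_1+1)+119. \tag{1}$$
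Here $b=\sum\ell_i$, and $L_0$ and $L_1$ are the multisets of even and odd $\ell_i$. To my knowledge, this is the best published explicit bound for arbitrary $\ell_i$. A bound linear in the $\ell_i$ is announced in [16] as work in preparation.

### New results

We replace (1) by an explicit absolute constant.

**Theorem 1.** Let $u\ge1$, let $\ell_1,\dots,\ell_u\ge3$, and put $b=\sum\ell_i$. Then $OP(y,\ell_1,\dots,\ell_u)$ has a solution whenever
$$y\ \ge\ \min\{5405,\ 9b\}.$$

The constant is the main result. The bound $9b$ is easy, and is included so that Theorem 1 improves (1) in every case, since the right side of (1) exceeds $51b$. The existence of some unspecified constant follows from [8]. What is new is an explicit value, obtained by a direct deterministic construction.

In particular, **for every $k$, the Oberwolfach problem with $k$ cycles has a solution for all orders $n>5404k$.**

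The construction also allows different types of factor.

**Theorem 2.** Let $r=\lfloor(n-1)/2\rfloor$. Let $F_1,\dots,F_r$ be 2-regular graphs of order $n$, each having a cycle of length at least 5405. Suppose that every isomorphism type, with at most one exception, occurs a multiple of 144 times. Then $K_n^*$ decomposes into copies of $F_1,\dots,F_r$.

### Method and credit

As in [9, 16], the last step is the Hilton–Johnson extension theorem. Here it adds at most 2112 vertices, so the other cycles must first be packed almost perfectly. We do this in a quotient graph, where they need only be edge-disjoint closed trails, and lift the trails to vertex-disjoint cycles using orthogonal Latin squares.

Lifting closed trails to cycles in a blow-up is a known device for cycle decompositions; see, for example, [7]. The idea of packing closed trails into linked octahedra is due to Balister [3]. We prove the versions of both that we need.

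## 2. Tools

All graphs are simple. We use three published results.

**Theorem A** (Hilton and Johnson [9, Theorem 6], restated in [16]). Let $n=2r+\varepsilon$ with $\varepsilon\in\{1,2\}$, and let $1\le m<n$. Suppose that $K_m$ is decomposed into

- graphs $E_1,\dots,E_r$, each with maximum degree at most 2 and at least $2m-n$ edges, and
- if $\varepsilon=2$, a matching with at least $m-n/2$ edges.

Then $K_n^*$ has a 2-factorization whose $i$th factor contains $E_i$ and has exactly one more cycle than $E_i$.

Thus, if the cycles of $E_i$ have lengths $\ell_1,\dots,\ell_u$ with sum $b$, the $i$th factor is $[n-b,\ell_1,\dots,\ell_u]$.

**Theorem B** (Ray-Chaudhuri and Wilson [14]; independently Lu). A Kirkman triple system exists for every order congruent to 3 modulo 6.

Deleting a point gives the form we use. Let $q\equiv1\pmod3$, and divide $2q$ points into $q$ groups of size two. Then there are $q$ classes of triples, one for each group, with the following properties. Each class partitions the points outside its group. Any two points in different groups lie in exactly one triple, and no triple contains a group.

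**Theorem C** (Johnson, Dulmage and Mendelsohn [11]). There are five mutually orthogonal Latin squares of order 12.

We identify a closed trail with its set of edges, that is, with a connected graph in which all degrees are even. Two edge-disjoint closed trails with a common vertex together form a closed trail.

The *blow-up* $G[w]$ has vertex set $V(G)\times\mathbb Z_w$, with a copy of $K_{w,w}$ *over* each edge of $G$.

**Lemma 3.** Let $(w,k)$ be $(4,3)$ or $(12,7)$. Let $G$ be a $k$-colourable graph of maximum degree at most $2w$, decomposed into closed trails $T_1,\dots,T_p$. Then $G[w]$ decomposes into $w^2$ graphs. Each consists of vertex-disjoint cycles $C_1,\dots,C_p$, where $C_j$ consists of one edge over each edge of $T_j$.

*Proof.* There are $k-2$ mutually orthogonal Latin squares of order $w$. Equivalently, there are a set $\Omega$ of size $w^2$ and maps $f_1,\dots,f_k:\Omega\to\mathbb Z_w$ such that $(f_i,f_j):\Omega\to\mathbb Z_w^2$ is a bijection whenever $i\ne j$. Fix a proper $k$-colouring $\chi$ of $G$.

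Traverse all the trails. Together they visit each vertex $v$ at most $w$ times, so we can label the visits to $v$ by distinct elements of $\mathbb Z_w$. For $\omega\in\Omega$, replace the visit to $v$ labelled $a$ by the vertex $(v,a+f_{\chi(v)}(\omega))$. Distinct visits give distinct vertices, so the trails become vertex-disjoint cycles.

The ends of any edge of $G$ have different colours. Hence, as $\omega$ varies, each of the $w^2$ edges over it is used exactly once. ∎

## 3. Chains of octahedra

An *octahedron* is a copy of $K_{2,2,2}$. A *chain* is a sequence of edge-disjoint octahedra $O_1,\dots,O_p$ with the following structure. Two different parts of each $O_i$ are designated as its *left port* and *right port*, and the right port of $O_i$ is the left port of $O_{i+1}$. The octahedra may share other vertices in any way.

**Lemma 4.** Let $\ell_1,\dots,\ell_u\ge3$ have sum $b$, and let $O_1,\dots,O_p$ be a chain with $12p\ge b+221$. Then the chain contains edge-disjoint closed trails of lengths $\ell_1,\dots,\ell_u$ such that the unused edges form a connected graph containing $O_p$.

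*Proof.* Consider one octahedron, with left port $\{x,x'\}$, right port $\{z,z'\}$ and third part $\{v,v'\}$. It has the following three cycle decompositions:
$$\begin{aligned}
\mathrm{(D1)}\quad& t_1=(x,v,z),\quad t_2=(x',v,z'),\quad t_3=(x,v',z'),\quad t_4=(x',v',z);\\
\mathrm{(D2)}\quad& (x,v,z,v'),\quad (x',v,z',v'),\quad (x,z,x',z');\\
\mathrm{(D3)}\quad& (x,v,z),\quad (x,v',x',z'),\quad (x',v,z',v',z).
\end{aligned}$$
Say that two subgraphs *split* a port if one contains one vertex of the port and the other contains the other vertex. We claim:

> $(*)$ For every partition of 12 into parts of size at least 3, the octahedron decomposes into closed trails, called *pieces*, of these lengths, each meeting both ports. We can also require one specified pair of pieces to split the left port and one specified pair to split the right port.

In (D2) and (D3), every two cycles split both ports. Merging cycles of (D3) gives the partitions $12$, $9+3$, $8+4$ and $7+5$.

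In (D1), the triangles $t_1,t_2$ share a vertex and split both ports, and so do $t_3,t_4$. This gives $6+6$ and $6+3+3$. It also gives $3+3+3+3$ when the specified pairs are equal or disjoint. If they share exactly one piece, use $t_4,t_1$ on the left and $t_1,t_3$ on the right. These are all the partitions, so $(*)$ holds.

Interchanging $x$ and $x'$ is an automorphism that fixes $z$ and $z'$. Working from left to right along a chain, we can therefore *join* up to two prescribed pieces of each octahedron to prescribed pieces of the next, one to one, so that joined pieces share a vertex.

**Step 1: groups of equal short lengths.** Each of the following groups exactly fills a run of consecutive octahedra.

- *Four 3s, three 4s, or two 6s* fill one octahedron.
- *Three 8s* fill two octahedra. Use $8+4$ in each and join the two 4s.
- *Twelve 7s* fill seven octahedra. Use (D2) and (D1) alternately, starting with (D2). Across the six internal ports, join respectively $3,1,2,2,1,3$ triangles to 4-cycles. Three joins at a port are possible here: the 4-cycles meet a port $\{x,x'\}$ in $\{x\}$, $\{x'\}$ and $\{x,x'\}$, while any three of the triangles use one port vertex twice and the other once.
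- *Twelve 5s* fill five octahedra, as follows.

An octahedron has the three path decompositions
$$\begin{aligned}
\mathrm{(P1)}\quad& xvzx',\quad xv'z'x',\quad xzv'x',\quad xz'vx';\\
\mathrm{(P2)}\quad& xvx',\quad xv'x',\quad xzx',\quad xz'x',\quad zvz',\quad zv'z';\\
\mathrm{(P3)}\quad& xvzx',\quad xz'vx',\quad zxv'z',\quad zv'x'z'.
\end{aligned}$$
A bar will mean that left and right are interchanged. Use $\overline{\mathrm{P1}}$, P2, P3, $\overline{\mathrm{P2}}$, P1 in this order. At the four internal ports, respectively $4,2,2,4$ paths of length 3 pair with paths of length 2 having the same ends. This gives twelve closed trails of length 5.

Place as many of these groups as possible at the start of the chain. The numbers of remaining lengths equal to $3,4,5,6,7,8$ are at most $3,2,11,1,11,2$, respectively.

**Step 2: lengths at least 9.** List these lengths, and append a dummy length between 9 and 20 that makes the total a multiple of 12. Lay them out as consecutive intervals of the real line, starting at 0. Cut at the multiples of 12 to form *cells*, one for each of the next octahedra. Provisionally, give each interval a piece in each cell, of size equal to their overlap.

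A piece of size 1 or 2 arises only when an end of an interval $I$ extends that far from a cell $C'$ into an adjacent cell $C$. Let $J$ be the other interval with this endpoint. Then $I$ has a piece of size at least 7 in $C'$, and $J$ has a piece of size at least 9 in $C$. Move three units of $I$ from $C'$ to $C$, and three units of $J$ from $C$ to $C'$. Make all these trades simultaneously.

A piece is reduced at most twice, once for each end of its interval. If it is reduced twice, then either it plays the role of $J$ in some trade, or it is a whole cell. In both cases its original size is at least 9. Hence all nonempty pieces now have size at least 3.

Every cell still has total 12, and the pieces of each interval lie in consecutive cells. At most one endpoint lies within distance 2 of a given multiple of 12, so at most two intervals have pieces on both sides of any cell boundary. By $(*)$ and joining, we obtain closed trails of all the listed lengths. The dummy trail has a piece in the last cell.

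**Step 3: the remaining short lengths.** Give each remaining length $\ell\le8$ the next octahedron, decomposed as $\ell+(12-\ell)$. Join the pieces of size $12-\ell$ successively to the dummy trail. The enlarged dummy trail has at most
$$20+3\cdot9+2\cdot8+11\cdot7+1\cdot6+11\cdot5+2\cdot4=209$$
edges.

The three steps therefore need at most $b+209\le12(p-1)$ edges, so they fit in $O_1,\dots,O_{p-1}$. The unused edges are those of the dummy trail and of all later octahedra. They form a connected graph containing $O_p$. ∎

## 4. The bound 5405

Let $H=[\ell_1,\dots,\ell_u]$ and $y\ge5405$. Write $n=y+b=2r+\varepsilon$ with $\varepsilon\in\{1,2\}$. Since $6\cdot144=864$, we can write
$$r=144q+e,\qquad q\equiv1\pmod 6,\qquad 192\le e\le1055.$$
Put $m=288q$. Then $n-m=2e+\varepsilon\le2112$. It follows that $q\ge13$ and
$$m-3072\ \ge\ n-5184\ \ge\ b+221. \tag{2}$$

We will decompose $K_m$ as required by Theorem A. We first construct $144q$ *main* graphs and $e$ *extra* graphs, each consisting of a copy of $H$ and one *spare* cycle. The extra graphs take their edges from the spare cycles of the main graphs. We then equalize the losses, using the edges of some small cliques kept in reserve.

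### 4.1. Points, triples, rows and columns

The set of *points* is $P=\{0,1,2\}\times\mathbb Z_q\times\mathbb Z_2$. The first coordinate of a point is its *level*. The vertex set of $K_m$ is $V=P\times\mathbb Z_{48}$. The 96 vertices over the two points $(i,x,0)$ and $(i,x,1)$ form the *hole* $(i,x)$.

For $h\in\{4,12\}$, identify $(p,j)\in P\times\mathbb Z_h$ with the set of vertices $(p,a)\in V$ such that $a\equiv j\pmod h$. If $G$ is a graph on $P\times\mathbb Z_h$, this makes $G[48/h]$ a graph on $V$.

For $c,t\in\mathbb Z_q$ and $\alpha,\beta\in\mathbb Z_2$, define the *mixed triple*
$$T(c,t,\alpha,\beta)=\{(0,\,c+t,\,\alpha),\ (1,\,c+2(t+\delta),\,\beta),\ (2,\,c+3t,\,\alpha+\beta)\},$$
where $\delta=1$ if $(\alpha,\beta)=(1,0)$, and $\delta=0$ otherwise. This triple lies in *row* $c$ and *column* $t$. Two points on different levels lie in exactly one mixed triple: their last coordinates determine $\alpha$, $\beta$ and $\delta$, and their middle coordinates then determine $c$ and $t$, since $q$ is odd.

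Apply Theorem B to each level $i$, with groups $\{(i,x,0),(i,x,1)\}$. Call the resulting triples *pure*, and let $\Pi_{i,x}$ be the class that misses the group $(i,x)$. Assign to row $c$ the three classes
$$\Pi_{0,c},\qquad\Pi_{1,c+2},\qquad\Pi_{2,c+3},$$
and also the three holes $(0,c)$, $(1,c+2)$ and $(2,c+3)$.

Every triple and every hole now belongs to exactly one row. Every edge of $K_m$ either lies inside a hole or lies over a pair of points in exactly one triple.

Relative to row $c$, the *time* of a point $(i,x,\alpha)$ is the unique $t\in\mathbb Z_q$ with $x=c+(i+1)t$. This uses $\gcd(q,6)=1$. Denote the points of time $t$ on levels $0,1,2$ by $A_t,B_t,C_t$ when the last coordinate is 0, and by $A'_t,B'_t,C'_t$ when it is 1. The four mixed triples in row $c$ and column $t$ are then
$$\{A_t,B_t,C_t\},\quad\{A_t,B'_t,C'_t\},\quad\{A'_t,B'_t,C_t\},\quad\{A'_t,B_{t+1},C'_t\}. \tag{3}$$
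Each point lies in two mixed triples of the row and in at most one pure triple of the row.

The holes of row $c$ lie over the points $A_0,A'_0,B_1,B'_1,C_1,C'_1$. Consequently:

> $(\dagger)$ The only triples of row $c$ that meet these six points are mixed triples in columns 0 and 1.

### 4.2. The main graphs

Let $G_c$ be the graph on $P\times\mathbb Z_4$ consisting of a $K_{4,4,4}$ over each triple of row $c$. The row has $4q$ mixed and $2(q-1)$ pure triples, so $G_c$ has $48(6q-2)=m-96$ edges.

**Lemma 5.** The graph $G_c[12]$ decomposes into 144 graphs, each with exactly one edge over each edge of $G_c$. Each of them is the vertex-disjoint union of a copy of $H$ and one spare cycle, and all its edges over columns $0,\dots,10$ lie on the spare cycle.

*Proof.* All degrees in $G_c$ are even and at most 24. Each point shares a triple of the row with at most six other points, so a greedy colouring of $P$ gives a proper 7-colouring of $G_c$. By Lemma 3, it suffices to decompose $G_c$ into closed trails of lengths $\ell_1,\dots,\ell_u$ and one further closed trail containing all edges over columns $0,\dots,10$.

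Call the times $11,\dots,q-1$ *late*. *Select* the mixed triples of the row in columns $11,\dots,q-1$, and the pure triples of the row that contain a point of late time. Each level has 22 points whose time is not late, and its pure class misses two of them. So at most six pure triples on each level are unselected. By (2), the number of edges of $G_c$ over selected triples is at least
$$48\bigl(4(q-11)+2(q-1)-18\bigr)=m-3072\ge b+221.$$

We arrange these edges into a chain. For a point $p$ and $a\in\{0,1\}$, let $p^a=\{(p,a),(p,a+2)\}\subset V(G_c)$, and call this a *half* of $p$. The $K_{4,4,4}$ over a triple $\{U,W,Z\}$ decomposes into four octahedra, with parts $U^a,W^{a'},Z^{a+a'}$ for $a,a'\in\mathbb Z_2$.

We form an auxiliary graph $S$ on the halves by choosing, in each octahedron over a selected triple, one edge joining two of its parts. Each of the following two patterns takes exactly one edge from each of the four octahedra over $\{U,W,Z\}$:

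- the *square* on $U,W$, which is the cycle $(U^0,W^0,U^1,W^1)$;
- the path $W^0\,U^0\,Z^1\,U^1\,W^1$.

For each late $t$, treat the four triples (3) as follows. In the first, take the square on $A_t,B_t$. In the last, take the square on $A'_t,B_{t+1}$. In the middle two, take the paths with $(U,W,Z)=(A_t,B'_t,C'_t)$ and $(U,W,Z)=(A'_t,B'_t,C_t)$.

The two paths form an 8-cycle that meets both squares. Consecutive columns share the halves of $B_{t+1}$. So the edges chosen so far form a connected graph with even degrees, containing at least one half of every point of late time.

In each selected pure triple, take a square on two of its points, at least one of which has late time. This square contains both halves of that point, so it meets the graph already constructed. Hence $S$, ignoring isolated vertices, is connected and has even degrees.

An Euler tour of $S$ orders the octahedra into a chain, the two ends of each edge of $S$ serving as ports. Since the tour is closed, we may end the chain with an octahedron over $\{A_{11},B_{11},C_{11}\}$. Lemma 4 gives closed trails of lengths $\ell_1,\dots,\ell_u$ in this chain. The unused edges of the chain form a connected graph containing a vertex over $B_{11}$.

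By (3), the part of $G_c$ over columns $0,\dots,10$ is connected. It contains all vertices over $B_{11}$ and over the points of times $0,\dots,10$. In particular, it contains all vertices over the unselected pure triples. Thus the edges of $G_c$ outside the $u$ trails form a connected graph. Its degrees are even, so it is the required closed trail. ∎

These 144 graphs are the *main graphs of row $c$*. The $144q$ main graphs of all rows partition the edges of $K_m$ that are not inside holes.

### 4.3. The extra graphs

Fix a column $t\in\{0,\dots,10\}$. Order its $4q$ triples cyclically by the rule
$$T(c,t,0,0),\ T(c,t,0,1),\ T(c,t,1,1),\ T(c,t,1,0),\ T(c+2,t,0,0),\ \dots$$
Since $q$ is odd, this runs through the whole column. Consecutive triples share a point on level 0 or 1. We can therefore write the triples in this order as
$$\{p_{j-1},p_j,z_j\}\qquad(1\le j\le4q,\quad p_0=p_{4q}),$$
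where $p_1,\dots,p_{4q}$ are the distinct points of levels 0 and 1, and each point of level 2 occurs twice among the $z_j$. Put $\eta_j=0$ at the first occurrence of $z_j$ and $\eta_j=1$ at the second. Put $\theta_1=1$, and $\theta_j=0$ for $j>1$.

We now work on $P\times\mathbb Z_{12}$. For $a\in\mathbb Z_6$, let $\langle p,a\rangle$ be the pair $\{(p,a),(p,a+6)\}$. For $k,a\in\mathbb Z_6$, let $O_k(j,a)$ be the octahedron with parts
$$\langle p_{j-1},\,a\rangle,\qquad\langle p_j,\ a+(-1)^jk+\theta_j\rangle,\qquad\langle z_j,\ 2a+(-1)^jk+\eta_j\rangle. \tag{4}$$
Any two of the three indices in (4) determine $a$ and $k$. So, for fixed $j$, these 36 octahedra decompose the $K_{12,12,12}$ over the $j$th triple.

Let $J_{t,k}$ be the union of the $O_k(j,a)$ over all $j$ and $a$. It has $12\cdot24q=m$ edges, and the levels give a proper 3-colouring of it.

Each pair $\langle p_j,a\rangle$ lies in two octahedra of $J_{t,k}$. The same holds on level 2, because one occurrence of a point uses each even index twice and the other uses each odd index twice. Hence $J_{t,k}$ is 8-regular.

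Take the first two parts in (4) as the left and right ports, and follow the ports once around the column. The index $a$ increases by
$$\sum_{j=1}^{4q}\bigl((-1)^jk+\theta_j\bigr)=1.$$
So all $24q$ octahedra of $J_{t,k}$ form a single cyclic chain, which we may end at any octahedron.

We choose the last octahedron, and mark one of its edges, as follows. The names of the points are relative to the row containing the triple.

- If $t=0$, end over a triple $\{A_0,B_0,C_0\}$ and mark an edge over $B_0C_0$.
- If $1\le t\le10$, end over a triple $\{A'_t,B_{t+1},C'_t\}$ and mark an edge over $A'_tB_{t+1}$.

In both cases, the marked edge avoids the holes of its own row.

By (2) and Lemma 4, $J_{t,k}$ decomposes into closed trails of lengths $\ell_1,\dots,\ell_u$ and one further closed trail containing the marked edge. By Lemma 3, $J_{t,k}[4]$ decomposes into 16 graphs on $V$. Each has $m$ edges and is the vertex-disjoint union of a copy of $H$ and a spare cycle. Its spare cycle has exactly one edge over the marked edge, and we call this edge *marked* too.

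List the resulting $11\cdot6\cdot16=1056$ edge-disjoint graphs in the order $t=0,\dots,10$, and within each column in the order $k=0,2,4,1,3,5$. The first $e$ of them, $X_1,\dots,X_e$, are the *extra graphs*. Discard the others, together with their marks. Since $e\ge192$, the extra graphs cover all edges over columns 0 and 1.

For a main graph $Y$, let $d(Y)$ be the number of its edges that lie in extra graphs.

**Lemma 6.** In each row, the average of $d(Y)$ is $2e$. Moreover, $|d(Y)-2e|\le94$ for every main graph $Y$.

*Proof.* An extra graph has $6\cdot12=72$ edges over each triple of its column, and hence 288 edges over each row. So the sum of $d(Y)$ over the 144 main graphs of a row is $288e$.

Consider an edge of $K_m$ over a triple of column $t$, with ends $(p,a)$ and $(p',a')$. It lies in $J_{t,k}[4]$ for exactly one $k$. By (4), for fixed $p$ and $p'$, the parity of $k$ depends only on the parities of $a$ and $a'$. Each parity of $k$ occurs for half of the choices.

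Divide the list of 1056 graphs into consecutive blocks of 48. Each block corresponds to one column and one parity of $k$. Now $G_c$ has 192 edges over each column. By the previous paragraph, each block covers everything over 96 of the edges of $G_c$, and nothing else in row $c$. It therefore contains exactly 96 edges of each main graph.

Write $e=48h+e'$ with $0\le e'<48$. If $e'=0$, then $d(Y)=96h=2e$. Otherwise $96h\le d(Y)\le96h+96$ and $96h+2\le2e\le96h+94$. The bound follows. ∎

### 4.4. Distributing the edges inside the holes

For each main graph $Y$, put
$$g(Y)=96-\varepsilon+d(Y)-2e.$$
By Lemma 6, $0\le g(Y)\le2(96-\varepsilon)$, and the sum of $g(Y)$ over a row is $144(96-\varepsilon)$.

Identify a hole with $\mathbb Z_{96}$. Walecki's paths
$$j,\ j+1,\ j-1,\ j+2,\ j-2,\ \dots,\ j+48\qquad(0\le j<48)$$
decompose the complete graph on the hole into 48 Hamilton paths. Their middle edges $\{j+24,j-24\}$ form a perfect matching. If $\varepsilon=2$, remove these middle edges in every hole, and let $M$ be the resulting perfect matching of $K_m$. In either case, each hole now supplies 48 linear forests (vertex-disjoint unions of paths), each with $96-\varepsilon$ edges.

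For each row, list the 144 forests of its three holes, taking the three holes in rotation. Concatenate their edge lists. Cut the resulting sequence into consecutive segments $Q(Y)$ of lengths $g(Y)$, one for each main graph $Y$ of the row.

A segment has at most $2(96-\varepsilon)$ edges, so it meets at most three consecutive forests. These lie in different holes. Hence each $Q(Y)$ is a linear forest inside the holes of the row of $Y$.

### 4.5. Completing the proof

Let $X'_i$ be $X_i$ minus its marked edge. For each main graph $Y$, put
$$Y'=\Bigl(Y\setminus\bigcup_{i=1}^eX'_i\Bigr)\cup Q(Y).$$
The $144q+e=r$ graphs $Y'$ and $X'_i$, together with $M$ if $\varepsilon=2$, decompose $K_m$. We check the hypotheses of Theorem A.

**Cycles and degrees.** Each $X'_i$ is the vertex-disjoint union of a copy of $H$ and a path.

The extra graphs lie over columns $0,\dots,10$. By Lemma 5, a main graph $Y$ therefore loses edges only from its spare cycle. That cycle has 384 edges over columns 0 and 1. All of them lie in $X_1,\dots,X_{192}$, and at most 192 of them are marked. So the spare cycle loses at least one edge and becomes a linear forest.

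By $(\dagger)$, every edge of $Y$ that meets a hole of its row lies over column 0 or 1. No such edge is marked, so all of them are removed. Thus $Q(Y)$ is added on vertices that have become isolated. It follows that $Y'$ is the vertex-disjoint union of a copy of $H$ and a linear forest.

**Numbers of edges.** We have
$$|E(Y')|\ \ge\ m-96-d(Y)+g(Y)\ =\ m-2e-\varepsilon\ =\ 2m-n.$$
Also $|E(X'_i)|=m-1\ge2m-n$. If $\varepsilon=2$, then $|M|=m/2\ge m-n/2$.

Theorem A now gives a decomposition of $K_n^*$ into copies of $[y,\ell_1,\dots,\ell_u]$. This proves Theorem 1 for $y\ge5405$. ∎

**Proof of Theorem 2.** Order the $F_i$ by isomorphism type, with the exceptional type last. Let $H_i$ be $F_i$ minus a longest cycle; it may be empty.

In the construction above, the graphs $G_c$ and $J_{t,k}$ do not depend on $H$. The graph $H$ enters only when Lemma 4 is applied inside one of them, and these applications are independent. Each $G_c$ supplies 144 consecutive factors. After these, each $J_{t,k}$ that is used supplies 16, except that the last may supply fewer.

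Since $16$ divides $144$, the type of $H_i$ is constant on each of these groups. Use that type in the corresponding application of Lemma 4. Inequality (2) holds for every type, and the rest of the proof is unchanged. ∎

## 5. The bound $9b$

Suppose that $y\ge9b$, and again write $n=y+b=2r+\varepsilon$. Then $r\ge5b-1$.

Label the vertices of $H$, one at a time, by distinct elements of $\mathbb Z_r$, keeping all the differences $\pm(x-x')$ along labelled edges distinct. If the next vertex has two labelled neighbours, the forbidden labels are:

- at most $b-1$ labels already used;
- for each neighbour, at most $2(b-2)+1$ labels giving an old difference or the difference $r/2$;
- at most two labels making the two new differences opposite.

This is at most $5b-5<r$ labels. With fewer labelled neighbours, at most $3b-2<r$ labels are forbidden. So the labelling can be completed.

The $r$ translates of the labelled graph are edge-disjoint copies of $H$ in $K_r$. Give them $r$ different colours. Some edges remain uncoloured, because $rb<\binom r2$. If $\varepsilon=2$, set one of these aside as the matching.

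Colour the other edges one at a time. An uncoloured edge $vw$ meets at most $2(r-2)$ coloured edges, so some colour appears on at most one of them. Give $vw$ that colour. This creates no new cycle and no vertex of degree 3 in that colour.

Finally, apply Theorem A with $m=r$. Its conditions on the numbers of edges hold because $2m<n$. This solves $OP(y,\ell_1,\dots,\ell_u)$ and completes the proof of Theorem 1. ∎
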